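\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\KStar}{{}^*}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\MALC}{\mathbf{MALC}}
\newcommand{\ACT}{\mathbf{ACT}}
\newcommand{\ACTw}{\mathbf{ACT}_\omega}
\newcommand{\ACTd}{\mathbf{ACT}^{\mathrm{div}}}
\newcommand{\Comm}{\mathbf{CommACT}}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\Lang}{\mathbf{Lang}}
\newcommand{\CLang}{\mathbf{CLang}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\tgt}{\operatorname{tgt}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\st}{{\triangleright}}
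\newcommand{\vw}{\vdash_\omega}
\newcommand{\nvw}{\nvdash_\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title{Kleene Lattices and Multiplicative Action Logic\\ are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Action logic, the inequational theory of residuated Kleene lattices, was shown by Kuznetsov to be $\Sigma_1^0$-complete. He asked what happens if one removes both divisions, or both lattice operations. We prove that $\Sigma_1^0$-completeness persists in both cases: it holds for the theory of Kleene lattices, and for the Lambek calculus with inductively axiomatized Kleene star, even without product. We also classify all fragments of action logic and of infinitary action logic. A fragment is undecidable exactly when it contains Kleene star together with a division, or together with both product and meet. In all undecidable cases one variable suffices.
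\end{abstract}

\section{Introduction}
\subsection{Action Lattices and Their Fragments}

Kleene algebras are the algebras of regular expressions. Pratt~\cite{Pratt} extended them with divisions (residuals), and Kozen~\cite{KozenAct} added meet.

\begin{df}
A \emph{Kleene algebra} is an idempotent semiring $\langle A;\vee,\cdot,\Z,\One\rangle$, ordered by $a\preceq b\iff a\vee b=b$, with an operation $\KStar$ such that $a^*b$ is the least $x$ with $b\vee ax\preceq x$, and $ba^*$ is the least $x$ with $b\vee xa\preceq x$. It is a \emph{Kleene lattice} if binary meets $a\wedge b$ exist; these need not distribute over joins. An \emph{action lattice} is a Kleene lattice with divisions:
\[a\preceq c\SL b\iff ab\preceq c\iff b\preceq a\BS c.\]
Such an algebra is \emph{*-continuous} if $ba^*c=\sup_n ba^nc$ for all $a,b,c$.
\end{df}

We write $\KL$, $\ACT$, and $\ACTw$ for the inequational theories of Kleene lattices, action lattices, and *-continuous action lattices. Buszkowski~\cite{Busz} and Palka~\cite{Palka} proved that $\ACTw$ is $\Pi_1^0$-complete. Kuznetsov~\cite{KuzACT} proved that every logic between $\ACT$ and $\ACTw$ is undecidable, and $\Sigma_1^0$-complete if it is recursively enumerable (r.e.). His theorem also holds with distributivity, and with one of $\vee$, $\wedge$ removed. It leaves open the decidability of $\KL$, and of the calculus without both $\vee$ and $\wedge$.

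To our knowledge, neither question has been answered. For the first one, relational Kleene lattices, which are distributive, have a decidable theory~\cite{BP,Nakamura}, and decidability of $\KL$ was considered plausible in~\cite{KuzACT}. Known undecidability results without divisions concern reasoning from hypotheses, such as commutativity conditions~\cite{KuzKA,AZG}. For the second question, the closest results are due to Kuznetsov. The calculus with $\cdot$, $\BS$, $\SL$ and the $\omega$-rule for iteration is $\Pi_1^0$-complete~\cite{KuzRSL}, and an inductive calculus with these connectives is undecidable once an extra ``long rule'' is added~\cite{KuzLong}. He also showed that the commutative logics $\Comm$ and $\Comm_\omega$, in the full language, are $\Sigma_1^0$- and $\Pi_1^0$-complete respectively~\cite{KuzComm}.

We answer both questions and determine all undecidable fragments. For a logic $\Lc$ and $\Omega\subseteq\{\cdot,\BS,\SL,\vee,\wedge,\KStar,\Z,\One\}$, let $\Lc(\Omega)$ consist of the theorems of $\Lc$ that use only connectives from $\Omega$. A subscript $1$ further restricts to theorems in one variable.

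\begin{theorem}\label{Th:class}
Suppose that $\Omega$ contains $\KStar$, and contains either a division or both $\cdot$ and $\wedge$. Then $\ACT(\Omega)$ is $\Sigma_1^0$-complete and $\ACTw(\Omega)$ is $\Pi_1^0$-complete, already in one variable. For every other $\Omega$ these two fragments coincide and are decidable.
\end{theorem}

The lower bounds are proved for whole intervals of logics:
\begin{enumerate}\itemsep=0pt
\item from $\KL(\cdot,\wedge,\KStar)_1$ to $\Comm_\omega$ (Theorem~\ref{Th:KL});
\item from $\ACT(\SL,\KStar)_1$ to the theory of language models, commutative or not (Theorem~\ref{Th:one});
\item from the one-variable theorems of the calculus that has rules only for $\BS$, $\SL$, $\KStar$ to the theory of language models (Theorem~\ref{Th:mult}).
\end{enumerate}
The third interval contains all the logics shown undecidable in~\cite{KuzACT}. It needs a separate proof, since $\ACT$ is not known to be conservative over its subcalculi.

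\subsection{Calculi and Models}

A sequent $\alpha_1,\ldots,\alpha_n\vdash\beta$ stands for $\alpha_1\cdots\alpha_n\preceq\beta$, and $\Lambda$ is the empty sequence. We regard logics as sets of sequents. The multiplicative-additive Lambek calculus $\MALC$ has the axioms $\alpha\vdash\alpha$, \ $\Lambda\vdash\One$, and $\Gamma,\Z,\Delta\vdash\gamma$, and the following rules.
\[
\frac{\Pi\vdash\alpha\quad\Gamma,\beta,\Delta\vdash\gamma}{\Gamma,\beta\SL\alpha,\Pi,\Delta\vdash\gamma}\qquad
\frac{\Pi,\alpha\vdash\beta}{\Pi\vdash\beta\SL\alpha}\qquad
\frac{\Pi\vdash\alpha\quad\Gamma,\beta,\Delta\vdash\gamma}{\Gamma,\Pi,\alpha\BS\beta,\Delta\vdash\gamma}\qquad
\frac{\alpha,\Pi\vdash\beta}{\Pi\vdash\alpha\BS\beta}
\]
\[
\frac{\Gamma,\alpha,\beta,\Delta\vdash\gamma}{\Gamma,\alpha\cdot\beta,\Delta\vdash\gamma}\qquad
\frac{\Gamma\vdash\alpha\quad\Delta\vdash\beta}{\Gamma,\Delta\vdash\alpha\cdot\beta}\qquad
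\frac{\Gamma,\Delta\vdash\gamma}{\Gamma,\One,\Delta\vdash\gamma}\qquad
\frac{\Pi\vdash\alpha_i}{\Pi\vdash\alpha_1\vee\alpha_2}
\]
\[
\frac{\Gamma,\alpha_1,\Delta\vdash\gamma\quad\Gamma,\alpha_2,\Delta\vdash\gamma}{\Gamma,\alpha_1\vee\alpha_2,\Delta\vdash\gamma}\qquad
\frac{\Gamma,\alpha_i,\Delta\vdash\gamma}{\Gamma,\alpha_1\wedge\alpha_2,\Delta\vdash\gamma}\qquad
\frac{\Pi\vdash\alpha_1\quad\Pi\vdash\alpha_2}{\Pi\vdash\alpha_1\wedge\alpha_2}
\]
Action logic $\ACT$ adds the axiom $\Lambda\vdash\alpha^*$ and the rules
\[
\frac{\Pi\vdash\alpha\quad\Delta\vdash\alpha^*}{\Pi,\Delta\vdash\alpha^*}\qquad
\frac{\Lambda\vdash\beta\quad\alpha,\beta\vdash\beta}{\alpha^*\vdash\beta}\qquad
\frac{\Pi\vdash\alpha\quad\Gamma,\alpha,\Delta\vdash\gamma}{\Gamma,\Pi,\Delta\vdash\gamma}\ (\mathrm{cut}).
\]
By $\ACTd$ we denote this calculus with all formulae, including cut formulae, restricted to $\BS$, $\SL$, $\KStar$. Infinitary action logic $\ACTw$ extends $\MALC$ instead by
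\[
\frac{(\Gamma,\alpha^n,\Delta\vdash\gamma)_{n\ge0}}{\Gamma,\alpha^*,\Delta\vdash\gamma}\qquad\qquad
\frac{\Pi_1\vdash\alpha\quad\ldots\quad\Pi_n\vdash\alpha}{\Pi_1,\ldots,\Pi_n\vdash\alpha^*}\ (n\ge0).
\]
We use two published results about these systems. By Palka~\cite{Palka}, cut is admissible in $\ACTw$, and $\ACTw$ belongs to $\Pi_1^0$. By Kozen's completeness theorem~\cite{KozenKA}, every inclusion between the languages of two regular expressions holds in all Kleene algebras.

A \emph{language model} interprets formulae by subsets $v(\alpha)$ of a free monoid, with the usual product, star, union, and intersection, and with $Y\SL X=\{u\mid uX\subseteq Y\}$ and $X\BS Y=\{u\mid Xu\subseteq Y\}$. A \emph{commutative language model} does the same in a free commutative monoid. Their theories, $\Lang$ and $\CLang$, both contain $\ACTw$ with distributivity, and $\CLang$ contains $\Comm_\omega$. For a sequence $\Delta$, $v(\Delta)$ is the product of the values of its members.

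\begin{df}
A set of sequents is \emph{hard} if it is undecidable, is $\Sigma_1^0$-complete in case it is r.e., and is $\Pi_1^0$-complete in case its complement is r.e.
\end{df}

\subsection{Some Inspiration: the Star as a Case Distinction}

Our general scheme is that of~\cite{KuzACT}: one kind of behaviour of a machine yields a derivation, another kind yields a countermodel, and the two are effectively inseparable. The encodings rest on two observations.

First, read a derivation as a game between a prover and an opponent. Given $x\wedge(y\cdot c^*)$ in the antecedent, the prover may keep $x$ or exchange it for $y$. In the absence of distributivity, he learns whether the opponent adds a letter $c$ only after the exchange. We use $c$ as a challenge, upon which the succedent checks that the exchange was legal. Thus the opponent can force the prover to follow a counter machine. Verification by forking goes back to Lincoln et al.~\cite{LMSS}, and counters stored as numbers of tokens with a finite life cycle appear in the games of B\'erard et al.~\cite{BBLS}.

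Second, suppose that $G\sigma\preceq\sigma$ and $\beta\preceq G$. Then $\sigma\preceq\beta$ implies $\beta\sigma\preceq\beta$. Hence, if $\One\preceq U$, the product $U\sigma^*$ behaves as the join $U\vee\sigma$ with respect to all upper bounds below $G$. We shall find one formula $G$, independent of the length of the computation, that lies above all the bounds we need. This replaces the ``long rule.''

\section{Undecidability of Kleene Lattices}

\begin{theorem}\label{Th:KL}
If $\KL(\cdot,\wedge,\KStar)_1\subseteq\Lc\subseteq\Comm_\omega$, then $\Lc$ is hard.
\end{theorem}

By admissibility of cut, the theory of *-continuous Kleene lattices is the division-free fragment of $\ACTw$. We therefore obtain:

\begin{cor}
The theory of Kleene lattices is $\Sigma_1^0$-complete, and that of *-continuous Kleene lattices is $\Pi_1^0$-complete. Both remain undecidable if product is assumed commutative.
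\end{cor}

\subsection{Encoding I: from Machines to Moves}

A \emph{machine} $\Mf$ has finitely many states, including an initial state $s_0$ and two halting states, accepting and rejecting. It has a finite set $\Sigma$ of transitions. A transition $t$ leads from the state $\src t$ to the state $\tgt t$ and carries an operation on a counter $i$: either $\inc_i$, or $\dec_i$ (enabled when the counter is positive), or $\zero_i$ (enabled when it is zero). Each non-halting state is the source either of a single increment or of a pair $\dec_i$, $\zero_i$. Counters start at zero. The \emph{run} is the sequence $t_0t_1\ldots$ of transitions performed, and $\Run$ is the set of its finite prefixes, including the empty one.

Two counters suffice to simulate Turing machines~\cite{Minsky}. We add a third one and replace every state by a path of two $\inc_3$ transitions. This ensures the following.
\begin{enumerate}\itemsep=0pt
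\item[(M1)] The transition graph has no cycles of length 1 or 2.
\item[(M2)] No $\inc_i$ is immediately followed by $\dec_i$ or $\zero_i$.
\item[(M3)] The transition $t_0$ is an increment. A unique transition $t_+$ enters the accepting state, and a unique transition $t_-$ enters the rejecting one.
\end{enumerate}

Let $\Loc=\Sigma\cup\{f,k_1,k_2,k_3,d\}$ be the set of \emph{locations}. Here $f$ means ``fresh,'' $k_i$ is a unit of counter $i$, and $d$ means ``dead.'' For each $t\in\Sigma$ there are two \emph{moves}:
\begin{itemize}\itemsep=0pt
\item $t\up\colon x\to t$, where $x=k_i$ if $t$ is $\dec_i$, and $x=f$ otherwise;
\item $t\dn\colon t\to y$, where $y=k_i$ if $t$ is $\inc_i$, and $y=d$ otherwise.
\end{itemize}
The graph of moves is acyclic. A move $x\to y$ is applied to a word over $\Loc$ by replacing one occurrence of $x$ with $y$. The application is \emph{legal} if the resulting word passes the \emph{test} of the move:
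\begin{itemize}\itemsep=0pt
\item for $t\up$, the word has exactly two occurrences of letters from $\Sigma$, namely $t$ and some $t'$ with $\tgt t'=\src t$, and it has no $k_i$ if $t$ is $\zero_i$;
\item for $t\dn$, the word has exactly one occurrence of a letter $t'\in\Sigma$, and $\src t'=\tgt t$.
\end{itemize}

\begin{lemma}\label{Lm:moves}
Starting from $t_0f^n$, the legal moves are $t_1\up,\ t_0\dn,\ t_2\up,\ t_1\dn,\ldots$, in this order. This sequence stops only if the run has ended or no $f$ is left. If at some point an illegal move $\mu$ is applied, and then repeated any number of times, the result fails the test of $\mu$.
\end{lemma}

\begin{proof}
We argue by induction on $j$. At stage $j$ the only letter from $\Sigma$ in the word is $t_j$. The number of letters $k_i$ is the value of counter $i$ after $t_0\ldots t_j$, less one if $t_j$ is $\inc_i$. For $j=0$ this holds by (M3).

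At stage $j$ the move $t_j\dn$ is illegal, and $t\up$ can be legal only if $\src t=\tgt t_j$. In that case, if $t$ is $\dec_i$ or $\zero_i$, then by (M2) the number of letters $k_i$ is the true value of the counter. So $t\up$ is applicable and legal precisely when $t=t_{j+1}$, provided an $f$ is present if one is needed. The new word contains $t_j$ and $t_{j+1}\ne t_j$. Now every move $t\up$ is illegal, and so is $t_{j+1}\dn$, by (M1). The move $t_j\dn$ is legal and leads to stage $j+1$.

For the last claim, a repeated move $t\up$ produces at least three letters from $\Sigma$, while a move $t\dn$ cannot be repeated.
\end{proof}

\subsection{Encoding II: from Moves to Sequents}

Let $\Theta$ consist of $\Loc$, a letter $c_\mu$ for each move $\mu$, and a letter $\#$. A word over $\Loc$ is \emph{final} if it contains no $f$ or contains $t_-$. Let $W$ consist of the final words and, for each $\mu$, the words over $\Loc\cup\{c_\mu\}$ that contain $c_\mu$ and pass the test of $\mu$ after all $c_\mu$ are erased. This language is regular and closed under permutations.

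Since product distributes over join and $(\alpha\vee\beta)^*=(\alpha^*\beta^*)^*$, we can effectively write $W\#$ as $E_1\vee\ldots\vee E_r$, where each $E_i$ is built from letters by $\cdot$ and $\KStar$. The expression $E=(E_1^*\cdots E_r^*)^*$ then denotes $(W\#)^*$. By recursion along the acyclic graph of moves, define for $x\in\Loc$
\[
F_x=x\wedge\bigwedge_{\mu\colon x\to y}\bigl(F_y\cdot c_\mu^*\bigr),
\]
so that $F_d=d$. Enumerate $\Theta=\{\theta_1,\theta_2,\ldots\}$, and inside formulae let $\theta_j$ stand for $p\wedge p^{j+1}$. Our sequent is
\begin{equation}\label{Eq:KL}
F_{t_0},\ F_f^*,\ \#\ \vdash\ E .
\end{equation}

\begin{lemma}\label{Lm:KLrej}
If $\Mf$ rejects, then \eqref{Eq:KL} holds in all Kleene lattices.
\end{lemma}

\begin{proof}
For a word $w$ over $\Loc$, let $F_w$ be the product of the formulae $F_x$ for its letters; then $F_w\preceq w$. For $\eta\in\{\One,f^*\}$, call $w$ \emph{$\eta$-good} if $F_w\,\eta\,\#\preceq E$. By Kozen's theorem, final words are $\One$-good, and words containing $t_-$ are $f^*$-good.

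Suppose that a legal move $\mu$ takes $uxu'$ to an $\eta$-good word $uyu'$. Then
\[
F_{uxu'}\,\eta\,\#\ \preceq\ F_uF_y\,c_\mu^*\,F_{u'}\,\eta\,\#\ \preceq\ F_{uyu'}\,\eta\,\#\ \vee\ u\,y\,c_\mu c_\mu^*\,u'\eta\,\#.
\]
Tests ignore $f$, so the last term denotes a subset of $W\#$ and is below $E$ by Kozen's theorem. Hence $uxu'$ is $\eta$-good.

Let $n$ be the length of the run. By Lemma~\ref{Lm:moves}, legal moves lead from every $t_0f^j$ to a final word, and from $t_0f^n$ to a word containing $t_-$. So every $t_0f^j$ is $\One$-good, and $t_0f^n$ is $f^*$-good. It remains to use $F_f^*\preceq\bigvee_{j<n}F_f^j\vee F_f^nf^*$.
\end{proof}

For the countermodel we use phase semantics, as Lafont~\cite{Lafont} did for counter machines. The following fact is standard~\cite[Ch.~3]{GJKO}. Let a family of \emph{closed} subsets of a commutative monoid $M$ be stable under arbitrary intersections and under the maps $X\mapsto\{z\mid uz\in X\}$. Then it is a commutative *-continuous action lattice in which meet is intersection, and the closure operator $\mathrm{cl}$ on subsets of $M$ is a homomorphism for $\cdot$, $\vee$, $\KStar$.

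\begin{lemma}\label{Lm:KLacc}
If $\Mf$ accepts, then \eqref{Eq:KL} is not in $\Comm_\omega$.
\end{lemma}

\begin{proof}
Let $M$ be the free commutative monoid on $g_1,\ldots,g_{|\Theta|}$, and identify $\theta_j$ with $g_j^{j+1}$. Words over $\Theta$, up to permutation, thereby become elements of $M$. Let $n$ be the length of the run. Call a word \emph{reachable} if legal moves lead to it from $t_0f^n$. Let $\Bad\subseteq M$ consist of
\begin{enumerate}\itemsep=0pt
\item[(a)] the words $w\#$ with $w$ reachable;
\item[(b)] the words $wc_\mu^l\#$, where $w$ results from $l\ge1$ applications of $\mu$ to a reachable word, the first of which is illegal;
\item[(c)] the words over $\Theta$ with exactly one $\#$ and with two different letters $c_\mu$, $c_{\mu'}$.
\end{enumerate}
Each of these has exactly one $\#$ and is not a permutation of a word in $W\#$. Indeed, reachable words contain $f$ and do not contain $t_-$; for (b) use Lemma~\ref{Lm:moves}; (c) is clear. So $\Bad$ is disjoint from $(W\#)^*$. Moreover, for each move $\mu\colon x\to y$ and each $u\in M$,
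\begin{equation}\label{Eq:bad}
ux\in\Bad\quad\Longrightarrow\quad uy\in\Bad\ \text{ or }\ uyc_\mu\in\Bad .
\end{equation}
From (a), a legal move stays in (a), and an illegal one followed by $c_\mu$ leads to (b). From (b), adding $c_\mu$ leads to (b) or (c). From (c) we stay in (c).

Declare closed all finite sets and all intersections of the sets $X_u=\{z\mid uz\notin\Bad\}$, $u\in M$. This family is stable as required. Put $v(p)=\bigcup_j\{g_j,g_j^{j+1}\}$. The powers of this set are finite, hence closed, and the only element of $v(p)$ that is a product of $j+1$ elements of $v(p)$ is $g_j^{j+1}$. Thus $v(\theta_j)=\{\theta_j\}$, and $v(E)=\mathrm{cl}((W\#)^*)\subseteq M\setminus\Bad$.

We show $x\in v(F_x)$ by induction along the graph of moves. For $\mu\colon x\to y$, the set $v(F_y\cdot c_\mu^*)$ contains all $yc_\mu^l$. Being infinite, it is an intersection of sets $X_u$, and each of these contains $x$ by \eqref{Eq:bad}. Consequently $t_0f^n\#$ belongs to the value of the antecedent of \eqref{Eq:KL}. It also belongs to $\Bad$, so it is not in $v(E)$.
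\end{proof}

\subsection{Undecidability via Inseparability}

\begin{lemma}\label{Lm:insep}
Suppose that from $\Mf$ one can compute a sequent which belongs to $\Lc$ if $\Mf$ rejects, and does not belong to $\Lc$ if $\Mf$ accepts. Then $\Lc$ is hard.
\end{lemma}

\begin{proof}
This is the argument of~\cite[Section~3]{KuzACT}. The sets of accepting and of rejecting machines are effectively inseparable: this is classical for Turing machines~\cite{Rogers}, and it is preserved by Minsky's simulation. Effective inseparability persists when the two sets are enlarged to disjoint ones. Both members of an effectively inseparable pair of r.e.\ sets are $\Sigma_1^0$-complete~\cite{Rogers}.

Let $K$ be the set of machines whose sequent is in $\Lc$. If $\Lc$ is r.e., apply these facts to $K$ and the accepting machines. If its complement is r.e., apply them to the complement of $K$ and the rejecting machines. In particular, $\Lc$ cannot be decidable.
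\end{proof}

Lemmata~\ref{Lm:KLrej}, \ref{Lm:KLacc}, and~\ref{Lm:insep} prove Theorem~\ref{Th:KL}.

\section{One Division}

\begin{theorem}\label{Th:one}
If $\ACT(\SL,\KStar)_1\subseteq\Lc$, and $\Lc\subseteq\Lang$ or $\Lc\subseteq\CLang$, then $\Lc$ is hard.
\end{theorem}

In particular, the fragments of $\Comm$ and $\Comm_\omega$ with only implication and star are undecidable.

\subsection{Some Derivable Rules}\label{Ss:rules}

Everything in this subsection is derivable in $\ACTd$. Applying the induction rule to $\beta\SL\beta$ and to $\beta\BS\beta$ gives
\begin{equation}\label{Eq:ind}
\frac{\alpha,\beta\vdash\beta}{\alpha^*,\beta\vdash\beta}\qquad\qquad\frac{\beta,\alpha\vdash\beta}{\beta,\alpha^*\vdash\beta}.
\end{equation}
In particular, $\alpha^*,\alpha^*\vdash\alpha^*$.

For $\Delta=\delta_1,\ldots,\delta_l$, write $\beta\SL\Delta$ for $(\ldots(\beta\SL\delta_l)\ldots)\SL\delta_1$, so that $\Gamma\vdash\beta\SL\Delta$ is equivalent to $\Gamma,\Delta\vdash\beta$. Define $\Delta\BS\beta$ symmetrically. Fix a variable $q$, and use it for pseudo-negation in the manner of~\cite{Busz}:
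\[
[\Delta]=q\SL(q\SL\Delta),\qquad
\langle\Delta_1\mid\ldots\mid\Delta_r\rangle=q\SL\bigl((q\SL\Delta_1)^*,\ldots,(q\SL\Delta_r)^*\bigr).
\]
We call these formulae a \emph{box} and a \emph{chooser}. They have the following properties.
\begin{enumerate}\itemsep=0pt
\item[(B1)] If $\Gamma,\Delta\vdash q$, then $[\Delta],\Gamma\vdash q$.
\item[(B2)] $\Lambda\vdash[\Lambda]$ and $[\Delta],[\Delta']\vdash[\Delta,\Delta']$. If $\Delta\vdash\alpha$, then $[\Delta]\vdash[\alpha]$.
\item[(B3)] $[\alpha]^*\vdash[\alpha^*]$.
\item[(B4)] A chooser entails each box $[\Delta_i]$, and each chooser formed from a sublist of $\Delta_1,\ldots,\Delta_r$.
\end{enumerate}
Here (B1) is immediate. For (B2), move the denominator of the succedent to the left and apply (B1) once or twice. Property (B3) follows from (B2) by the induction rule. For (B4), derive the unused stars from $\Lambda$.

A \emph{lexicon} assigns to each letter $a$ of an alphabet a finite list $\Xi_a$ of \emph{types} $A\SL(B_1,\ldots,B_l)$, $l\ge0$. Here $A$ is a variable and each $B_i$ is a variable or a starred variable, all different from $q$. Let $L(A)$ be the least languages such that $aL(B_1)\cdots L(B_l)\subseteq L(A)$ for each type in $\Xi_a$, where $L(B^*)=L(B)^*$. By Greibach's normal form theorem~\cite{Greibach}, every context-free language without the empty word is effectively of the form $L(A)$. This is Gaifman's translation~\cite{BGS}, also used in~\cite{Busz,KuzACT}. Where those papers take the meet of $\Xi_a=\{\xi_1,\ldots,\xi_r\}$, we take
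\[\chi_a=\langle\xi_1\mid\ldots\mid\xi_r\rangle .\]
For a word $w=a_1\ldots a_n$, let $\chi_w$ be the sequence $\chi_{a_1},\ldots,\chi_{a_n}$. Induction on the definition of $L$, using (B2) and (B4), gives
\begin{equation}\label{Eq:lex}
w\in L(B)\quad\Longrightarrow\quad\chi_w\vdash[B].
\end{equation}

\subsection{Boxes and Choosers in Language Models}

Consider a language model, commutative or not, whose alphabet has a special letter $\flat$. Call $Q=v(q)$ \emph{admissible} if
\begin{itemize}\itemsep=0pt
\item $uu'\in Q$ implies $u'u\in Q$;
\item $Q$ contains all words with at least two occurrences of $\flat$;
\item the $\flat$-free words in $Q$ are exactly the one-letter ones.
\end{itemize}

\begin{lemma}\label{Lm:model}
Let $Q$ be admissible.
\begin{enumerate}\itemsep=0pt
\item $v(\Delta)\subseteq v([\Delta])$.
\item Let $x\ne\flat$ be a letter, and let each $v(\Delta_i)$ contain a non-empty $\flat$-free word. Suppose that $u\,v(\Delta_i)\subseteq Q$ implies $xu\in Q$, for all $i$ and all words $u$ containing $\flat$. Then $x\in v(\langle\Delta_1\mid\ldots\mid\Delta_r\rangle)$.
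\item If a letter $a\ne\flat$ belongs to $v(\xi)$ for all $\xi\in\Xi_a$, then $a\in v(\chi_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in v(\Delta)$ and $u'\in v(q\SL\Delta)$, then $u'u\in Q$, so $uu'\in Q$. This proves~1.

For~2 we need $xu_1\ldots u_l\in Q$ whenever each $u_j$ is a non-empty word in some $v(q\SL\Delta_i)$. Appending a non-empty $\flat$-free word to $u_j$ gives a word of length at least two in $Q$, so $u_j$ contains $\flat$. The cases $l=0$ and $l\ge2$ now follow from admissibility, and $l=1$ is the hypothesis.

Item~3 is a special case of~2, since $ua\in Q$ implies $au\in Q$.
\end{proof}

We construct sequents with many variables and then apply the next lemma, which is proved in the Appendix. (For a syntactic reduction of this kind in the star-free calculus, see~\cite{KuzOne}.) \emph{Plain} formulae are built from variables by $\varphi\SL\alpha$ and $\alpha\BS\varphi$, where $\varphi$ is plain and $\alpha$ is plain or the star of a plain formula. A sequent is plain if its succedent is plain and its antecedent consists of plain formulae and their stars.

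\begin{lemma}\label{Lm:onevar}
Given $k$, one can compute formulae $\bar p_1,\ldots,\bar p_k$, built from one variable by $\SL$, with the following property. If a plain sequent in $p_1,\ldots,p_k$ fails in a language model, then so does its instance under $p_j\mapsto\bar p_j$. The same holds for commutative language models.
\end{lemma}

\subsection{The Encoding}

For $t\in\Sigma$, let $P_t$ be the set of paths in the transition graph that start at $s_0$, end with $t$, and satisfy the following condition. If $t$ is $\dec_i$, the path has at least as many $\inc_i$ as $\dec_i$; if $t$ is $\zero_i$, it has equally many. The languages $P_t$, and also $P=\Sigma^+\setminus\bigcup_tP_t$, are effectively context-free, since each condition and its negation is checked with one counter.

\begin{lemma}\label{Lm:Pt}
Let $w\in\Run$. If $wt\in\Run$, then $wt\in P_t$. Conversely, if $wt^l$ with $l\ge1$ is a permutation of a word in $P_t$, then $l=1$ and $wt\in\Run$.
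\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $s$ be the state reached after $w$. Sum $\tgt-\src$ over the letters of both words, in the free abelian group on the states. This gives $s+(l-1)\tgt t=l\src t$. As $\src t\ne\tgt t$, we get $l=1$ and $s=\src t$. The counting condition says that $t$ is enabled after $w$, so $wt\in\Run$ by determinism.
\end{proof}

Take the alphabet $\Sigma\cup\{c_t\mid t\in\Sigma\}\cup\{\$,\st\}$. Start with Greibach lexicons for the languages $P_t$, with disjoint sets of variables, and denote their start variables by $P_t$ too. With new variables $A$, $C_t$, $D$, $S$, give the type $A$ to every letter of $\Sigma$, the type $C_t$ to $c_t$, and the type $D$ to $\$$. Give $\st$ the types
\[
S\SL A^*,\qquad S\SL(P_{t_-},D^*),\qquad S\SL(P_t,C_t,C_t^*,D^*)\quad(t\in\Sigma).
\]
Then $L(S)=\st\bigl(\Sigma^*\cup P_{t_-}\$^*\cup\bigcup_tP_tc_tc_t^*\$^*\bigr)$. Let $\psi$ be the chooser whose list consists of $\chi_\$$ and of the sequences $\chi_t,\chi_{c_t}^*$ for all $t\in\Sigma$. Our sequent is
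\begin{equation}\label{Eq:one}
\psi^*,\ [q\SL S],\ \chi_\st\ \vdash\ q .
\end{equation}
Each copy of $\psi$ lets the prover either pass or append a transition, which the opponent may challenge.

\begin{lemma}\label{Lm:onerej}
If $\Mf$ rejects, then \eqref{Eq:one} is derivable in $\ACT$.
\end{lemma}

\begin{proof}
By (B1), $\Pi\vdash[S]$ implies $[q\SL S],\Pi\vdash q$. By (B3) and (B4), $\psi^*\vdash[\chi_\$^*]$ and $\chi_\$^*\vdash[D^*]$. Using (B1) again, we get
\begin{equation}\label{Eq:pass}
\Pi,[D^*]\vdash[S]\quad\Longrightarrow\quad\psi^*,[q\SL S],\Pi\vdash q .
\end{equation}
We derive $\psi^*,[q\SL S],\chi_\st,\chi_w\vdash q$ for all $w\in\Run$, by downward induction on the length of $w$. The empty word gives \eqref{Eq:one}.

If $w$ is the whole run, then $w\in P_{t_-}$. By \eqref{Eq:lex} and the second type of $\st$, we have $\chi_\st,\chi_w,[D^*]\vdash[S]$, and \eqref{Eq:pass} applies.

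Otherwise let $wt\in\Run$, and split $\psi^*$ as $\One\vee\psi\psi^*$. In the first case use $\chi_\st,\chi_w\vdash[S]$, which holds by \eqref{Eq:lex}. In the second case, by (B4) and (B1), it suffices to derive
\[\psi^*,[q\SL S],\chi_\st,\chi_{wt},\chi_{c_t}^*\vdash q .\]
Split $\chi_{c_t}^*$ in the same way. The case $\One$ is the induction hypothesis. The other case follows by \eqref{Eq:pass} from $\chi_\st,\chi_{wt},\chi_{c_t},\chi_{c_t}^*,[D^*]\vdash[S]$. This sequent is derivable because $\chi_{wt}\vdash[P_t]$, \ $\chi_{c_t}\vdash[C_t]$, and $\chi_{c_t}^*\vdash[C_t^*]$.
\end{proof}

\begin{lemma}\label{Lm:oneacc}
If $\Mf$ accepts, then \eqref{Eq:one} fails in a language model and in a commutative language model.
\end{lemma}

\begin{proof}
One argument serves for both monoids. Add letters $\flat$ and $\pi$, and let $n$ exceed the length of the run. Let $\Bad$ consist of all permutations of the words $\st\pi^jx\,\$^i$ such that
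\begin{enumerate}\itemsep=0pt
\item[(a)] $x\in\Run$ and $|x|+i+j=n$; or
\item[(b)] $x=wt^lc_t^l$, where $w\in\Run$, $wt\notin\Run$, and $l\ge1$; or
\item[(c)] $x$ is a word over $\Sigma\cup\{c_t\mid t\in\Sigma\}$ with two different letters $c_t$, $c_{t'}$.
\end{enumerate}
This set is disjoint from $L(S)$. Indeed, we may assume $j=0$. In case (a) the word then contains $\$$, but neither $t_-$ nor any $c_t$. In case (b) use Lemma~\ref{Lm:Pt}. Case (c) is clear. Moreover, by inspection of the three cases,
\begin{equation}\label{Eq:bad2}
\pi u\in\Bad\quad\Longrightarrow\quad u\$\in\Bad,\ \text{ and for each $t$, }\ ut\in\Bad\text{ or }utc_t\in\Bad .
\end{equation}

Put $v(B)=L(B)$ for each variable $B$ of the lexicon. Let $Q=v(q)$ consist of the letters other than $\flat$, the words with at least two $\flat$'s, and the words with exactly one $\flat$ that are not in $\Bad$ after it is erased. This set is admissible. By Lemma~\ref{Lm:model}(3), $a\in v(\chi_a)$ for every letter $a$ of the lexicon. By \eqref{Eq:bad2} and Lemma~\ref{Lm:model}(2), $\pi\in v(\psi)$. Since $L(S)$ avoids $\Bad$, we have $\flat\in v(q\SL S)\subseteq v([q\SL S])$. Thus $\pi^n\flat\st$ belongs to the value of the antecedent. It is not in $Q$, because $\pi^n\st\in\Bad$.
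\end{proof}

The sequent \eqref{Eq:one} is plain, and derivability is preserved by substitution. So Lemmata~\ref{Lm:onerej}, \ref{Lm:oneacc}, \ref{Lm:onevar}, and~\ref{Lm:insep} prove Theorem~\ref{Th:one}.

\section{The Calculus without Additives}

The proof of Lemma~\ref{Lm:onerej} uses $\vee$ to distinguish cases. We now give an encoding whose derivations need neither additives nor product.

\begin{theorem}\label{Th:mult}
If $\ACTd_1\subseteq\Lc\subseteq\Lang$, then $\Lc$ is hard.
\end{theorem}

\begin{cor}
The Lambek calculus with inductively axiomatized Kleene star is $\Sigma_1^0$-complete, with or without product and constants.
\end{cor}

Throughout this section, derivability refers to $\ACTd$.

\subsection{A Substitute for Joins}

Call formulae of the form $q\SL\Delta$ \emph{closed}. If $\beta$ is closed, then so is $\beta\SL\alpha$. For a sequence $\Pi$, put $\lceil\Pi\rceil=q\SL(\Pi\BS q)$. Then $\Pi\vdash\lceil\Pi\rceil$, and
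\begin{equation}\label{Eq:closed}
\Pi\vdash\beta\ \text{ with $\beta$ closed}\quad\Longrightarrow\quad\lceil\Pi\rceil\vdash\beta .
\end{equation}
Indeed, $\Pi,\Delta\vdash q$ gives $\Delta\vdash\Pi\BS q$, and hence $\lceil\Pi\rceil,\Delta\vdash q$.

\begin{lemma}\label{Lm:join}
Let $G$ be a starred formula, let $\Lambda\vdash U$, and let $\sigma_i=G\BS s_i$ for $i=1,\ldots,n$. Put $Y=\lceil U,\sigma_1^*,\ldots,\sigma_n^*\rceil$. Then $U\vdash Y$ and $\sigma_i\vdash Y$ for all $i$. Conversely, let $\beta$ be a closed formula with $\beta\vdash G$. If $U\vdash\beta$ and $\sigma_i\vdash\beta$ for all $i$, then $Y\vdash\beta$.
\end{lemma}

\begin{proof}
The first claim follows from $U,\sigma_1^*,\ldots,\sigma_n^*\vdash Y$, since each member of this antecedent is derivable from $\Lambda$. For the second, $G,G\vdash G$ gives $G,\sigma_i\vdash\sigma_i$. Together with $\beta\vdash G$ and $\sigma_i\vdash\beta$ this gives $\beta,\sigma_i\vdash\beta$. By \eqref{Eq:ind}, $\beta,\sigma_i^*\vdash\beta$. Hence $U,\sigma_1^*,\ldots,\sigma_n^*\vdash\beta$, and \eqref{Eq:closed} applies.
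\end{proof}

\subsection{The Encoding}

Recall that $P=\Sigma^+\setminus\bigcup_tP_t$. By Lemma~\ref{Lm:Pt}, for $w\in\Run$ we have $wt\in P$ if and only if $wt\notin\Run$. Take a Greibach lexicon for $P$ over $\Sigma=\{a_1,\ldots,a_r\}$, with start variable $P$, and give every letter the additional type $R$, a new variable. Let $z$ be the chooser whose list consists of $\Lambda$ followed by all the lists $\Xi_t$. Define
\begin{gather*}
e=q\SL R^*,\qquad U=q\SL e=[R^*],\qquad T=U\SL\chi_{t_+},\qquad G=(T\SL z)^*,\\
m=[R\SL P],\qquad \psi=[\chi_{a_1}^*,\ldots,\chi_{a_r}^*].
\end{gather*}
Our sequent is
\begin{equation}\label{Eq:mult}
\psi^*,\ [\chi_{t_+},e],\ G\BS m\ \vdash\ q .
\end{equation}
Informally, it says that every word ending in $t_+$ has a prefix in $P$.

\begin{lemma}\label{Lm:multrej}
If $\Mf$ rejects, then \eqref{Eq:mult} is derivable in $\ACTd$.
\end{lemma}

\begin{proof}
By (B2), (B4), and \eqref{Eq:lex}, we have
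\begin{equation}\label{Eq:U}
\Lambda\vdash U,\qquad U,\chi_t\vdash U\quad(t\in\Sigma),\qquad m,\chi_w\vdash U\quad(w\in P).
\end{equation}
By (B4), $z\vdash\chi_t$ for all $t$, and $z\vdash q\SL q$. Since $\chi_{t_+}$ is closed, the latter gives $z,\chi_{t_+}\vdash\chi_{t_+}$, whence $T,z\vdash T$. Therefore
\begin{equation}\label{Eq:G}
T\vdash G,\qquad T\SL\chi_t\vdash G\quad(t\in\Sigma).
\end{equation}

The set $\Run$ is finite. For $w\in\Run$ put $s_w=\lceil m,\chi_w\rceil$ and $\sigma_w=G\BS s_w$. Note that $\sigma_w\vdash s_w$, since $\Lambda\vdash G$. If $wt\in\Run$, then $m,\chi_w\vdash s_{wt}\SL\chi_t$. By \eqref{Eq:closed} we get $s_w,\chi_t\vdash s_{wt}$, and so
\begin{equation}\label{Eq:step1}
\sigma_w,\chi_t\vdash\sigma_{wt}.
\end{equation}
If $wt\notin\Run$, then $wt\in P$, so $m,\chi_w\vdash U\SL\chi_t$ by \eqref{Eq:U}. By \eqref{Eq:closed} we get
\begin{equation}\label{Eq:step2}
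\sigma_w,\chi_t\vdash U.
\end{equation}

Let $Y$ be the formula given by Lemma~\ref{Lm:join} for $G$, $U$, and all $\sigma_w$. It has three properties.
\begin{enumerate}
\item $G\BS m\vdash Y$. Indeed, $G\BS m\vdash\sigma_w$ for the empty word $w$.
\item $Y\vdash T$. The formula $T$ is closed, $T\vdash G$, and $U\vdash T$ by \eqref{Eq:U}. Since $\Mf$ rejects, $wt_+\notin\Run$ for all $w$, so $\sigma_w\vdash T$ by \eqref{Eq:step2}. Apply Lemma~\ref{Lm:join} with $\beta=T$.
\item $Y,\chi_t\vdash Y$ for all $t$. The formula $\beta=Y\SL\chi_t$ is closed, and $\beta\vdash G$ by item~2 and \eqref{Eq:G}. We have $U\vdash\beta$ by \eqref{Eq:U}, and $\sigma_w\vdash\beta$ by \eqref{Eq:step1} or \eqref{Eq:step2}. Apply Lemma~\ref{Lm:join} again.
\end{enumerate}

Put $I=q\SL Y$. By item~3 and \eqref{Eq:ind}, $I,Y,\chi_{a_1}^*,\ldots,\chi_{a_r}^*\vdash q$. By (B1) this gives $\psi,I\vdash I$, and so $\psi^*,I\vdash I$. By item~2, $Y,\chi_{t_+},e\vdash q$, so $[\chi_{t_+},e]\vdash I$ by (B1). By item~1, $I,G\BS m\vdash q$. Two cuts now yield \eqref{Eq:mult}.
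\end{proof}

\begin{lemma}\label{Lm:multacc}
If $\Mf$ accepts, then \eqref{Eq:mult} fails in a language model.
\end{lemma}

\begin{proof}
Let $M$ be the free monoid on $\Sigma\cup\{\flat,\st\}$. Put $v(B)=L(B)$ for the variables of the Greibach lexicon, and $v(R)=\Sigma\cup M\st P$. Let $Q=v(q)$ consist of the letters other than $\flat$, the words with at least two $\flat$'s, and the cyclic shifts of words in $\flat\,v(R)^*$. This set is admissible.

By Lemma~\ref{Lm:model}, each $t\in\Sigma$ belongs to $v(\chi_t)$ and hence to $v(\psi)$. Since $\flat\in v(e)$, we have $t_+\flat\in v([\chi_{t_+},e])$. Since $M\st\subseteq v(R\SL P)\subseteq v(m)$, we have $\st\in v(G\BS m)$. So, if $wt_+$ is the run, the value of the antecedent contains $wt_+\flat\st$.

If this word were in $Q$, we would have $\st wt_+\in v(R)^*$. The first factor would then be $\st$ followed by a prefix of the run that lies in $P$. There is no such prefix.
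\end{proof}

The sequent \eqref{Eq:mult} is plain, so Lemmata~\ref{Lm:multrej}, \ref{Lm:multacc}, \ref{Lm:onevar}, and~\ref{Lm:insep} prove Theorem~\ref{Th:mult}.

\section{Decidable Fragments}

The only decidable case of Theorem~\ref{Th:class} that needs a new argument is the following.

\begin{theorem}\label{Th:dec}
$\ACT$ and $\ACTw$ derive the same sequents in $\vee,\wedge,\KStar,\Z,\One$.
\end{theorem}

Until the proof is complete, all formulae are in this language. We write $\vw$ for derivability in $\ACTw$. We consider cut-free derivations whose identity axioms are atomic; the other identity axioms are derivable from these.

The \emph{void} formulae are $\Z$, meets with a void argument, and joins of two void formulae. A sequent with a void formula in its antecedent is derivable in $\ACT$. A formula $\delta$ is \emph{live} if $\delta\nvw\One$; live formulae are not void. Suppose that a left rule introduces $\delta$. Inspection of the rules shows:
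\begin{enumerate}\itemsep=0pt
\item[(L1)] If $\delta$ is not void, then some premise replaces it by nothing or by one non-void formula.
\item[(L2)] If $\tau$ is $\One$ or a starred formula and $\delta\nvw\tau$, then some premise replaces $\delta$ by one formula $\delta'\nvw\tau$.
\end{enumerate}
For a starred $\delta$, take the premise with $n=0$ in (L1), and the one with $n=1$ in (L2). Note also that $\delta\nvw\tau$ implies that $\delta$ is live.

\begin{lemma}\label{Lm:split}
Let $\Gamma,\delta,\Delta\vw\beta^*$, where $\delta$ is live and no member of $\Gamma,\Delta$ is void. Then $\Gamma\vw\beta^*$ and $\Delta\vw\beta^*$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Gamma$. We prove the following by induction on derivations: if $\Gamma,\delta,\Delta\vw\gamma$, where $\delta$ is live and no member of $\Delta$ is void, then either $\Gamma\vw\One$, or both $\Lambda\vw\gamma$ and $\Gamma\vw\gamma$.

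In an axiom, $\Gamma$ is empty or contains $\Z$. For a left rule acting on $\delta$ or in $\Delta$, pass to the premise given by (L2) or (L1). Consider a left rule acting in $\Gamma$, with premises $\Gamma_i,\delta,\Delta\vdash\gamma$. If $\Gamma_i\vw\One$ for all $i$, then $\Gamma\vw\One$. Otherwise $\Lambda\vw\gamma$, so $\One\vw\gamma$. Then $\Gamma_i\vw\gamma$ for all $i$, and $\Gamma\vw\gamma$.

The right rules for $\vee$ and $\wedge$ are immediate. For the right rule with $\gamma=\alpha^*$, let $\Gamma',\delta,\Delta'\vdash\alpha$ be the premise containing $\delta$. By the induction hypothesis, $\Gamma'\vw\One$ or $\Gamma'\vw\alpha$. In either case $\Gamma\vw\alpha^*$, and also $\Lambda\vw\alpha^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:dec}]
Given a succedent $\gamma$, a \emph{block} for $\alpha^*$ is a sequence $\delta_0,\ldots,\delta_{r+1}$ with labels $\tau_0,\ldots,\tau_{r+1}$ such that $\delta_i\nvw\tau_i$ for all $i$. We require that $\tau_0=\tau_{r+1}=\One$, and that $\tau_1,\ldots,\tau_r$ be starred formulae, among which are all starred subformulae $\tau$ of $\gamma$ with $\alpha\nvw\tau$. If $\alpha$ is live, then $r+2$ copies of $\alpha$ form a block, for a suitable $r$. A block remains a block when $\gamma$ is replaced by a subformula.

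Let $\widetilde\Gamma$ arise from $\Gamma$ by replacing some starred members, possibly none, with blocks. We claim that $\widetilde\Gamma\vw\gamma$ implies that $\Gamma\vdash\gamma$ is derivable in $\ACT$. The main induction is on the size of $\Gamma\vdash\gamma$, and the side induction is on the derivation of $\widetilde\Gamma\vdash\gamma$. We may assume that no member of $\Gamma$, and hence of $\widetilde\Gamma$, is void.

Suppose first that $\gamma$ is starred and there is at least one block. By Lemma~\ref{Lm:split}, every segment of $\widetilde\Gamma$ delimited by live formulae or by the ends of $\widetilde\Gamma$ derives $\gamma$. So $\Pi\vw\gamma$ for each maximal block-free segment $\Pi$. Also, in each block for $\alpha^*$ we have $\delta_i\vw\gamma$ for $1\le i\le r$. Thus $\gamma$ is not a label of that block, which means that $\alpha\vw\gamma$. The sequents $\Pi\vdash\gamma$ and $\alpha\vdash\gamma$ are smaller than $\Gamma\vdash\gamma$, so they are derivable in $\ACT$. Since $\gamma$ is starred, so are $\alpha^*\vdash\gamma$ and $\Gamma\vdash\gamma$.

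Otherwise consider the last step of the derivation.
\begin{itemize}\itemsep=0pt
\item An axiom cannot be the one for $\Z$, so it is $p\vdash p$ or $\Lambda\vdash\One$. Then there are no blocks, and there is nothing to prove.
\item For a left rule inside a block, apply the side induction hypothesis to the premise given by (L2).
\item For the $\omega$-rule on an unreplaced $\alpha^*$ with $\alpha$ live, choose a premise in which the copies of $\alpha$ form a new block. Apply the side induction hypothesis.
\item For the $\omega$-rule on an unreplaced $\alpha^*$ with $\alpha$ not live, apply the main induction hypothesis to $\alpha\vw\One$ and to the premise with $n=0$. Then use $\alpha^*\vdash\One$.
\item Every other rule has finitely many premises, each arising from a smaller sequent. (The right star rule occurs here only without blocks.) Apply the main induction hypothesis, and then the same rule, which is valid in $\ACT$.\qedhere
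\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:class}]
All fragments of $\ACT$ are r.e., and all fragments of $\ACTw$ are in $\Pi_1^0$. The completeness claims thus follow from Theorems~\ref{Th:KL} and~\ref{Th:one}; for $\BS$, reverse the product. There are three remaining cases. If $\KStar\notin\Omega$, both fragments equal that of $\MALC$, by admissibility of cut. If $\Omega\subseteq\{\cdot,\vee,\KStar,\Z,\One\}$, they coincide by Kozen's theorem. If $\Omega\subseteq\{\vee,\wedge,\KStar,\Z,\One\}$, they coincide by Theorem~\ref{Th:dec}. A set in both $\Sigma_1^0$ and $\Pi_1^0$ is decidable.
\end{proof}

\subsection*{Future Work}

Theorem~\ref{Th:class} classifies fragments as sets of theorems. For calculi obtained by deleting rules, we do not have a complete classification.
\begin{enumerate}
\item We do not know whether the calculus with rules for only one division and $\KStar$ is decidable. The proof of Theorem~\ref{Th:one} uses $\vee$ in cut formulae, and that of Theorem~\ref{Th:mult} uses both divisions.
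\item The same question remains for the commutative calculus without additives. The countermodel in Lemma~\ref{Lm:multacc} depends on $G\BS m$ absorbing words on one side only.
\item We do not know whether $\ACT$ is conservative over $\ACTd$.
\end{enumerate}

\begin{thebibliography}{99}\itemsep=0pt
\bibitem{AZG} A.~Azevedo de Amorim, C.~Zhang, and M.~Gaboardi. Kleene algebra with commutativity conditions is undecidable. In \emph{CSL 2025}. arXiv:2411.15979.
\bibitem{BGS} Y.~Bar-Hillel, C.~Gaifman, and E.~Shamir. On categorial and phrase-structure grammars. \emph{Bull. Res. Council Israel}, 9F:1--16, 1960.
\bibitem{BBLS} B.~B\'erard, B.~Bollig, M.~Lehaut, and N.~Sznajder. Parameterized synthesis for fragments of first-order logic over data words. In \emph{FoSSaCS 2020}. arXiv:1910.14294.
\bibitem{BP} P.~Brunet and D.~Pous. Petri automata for Kleene allegories. In \emph{LICS 2015}.
\bibitem{Busz} W.~Buszkowski. On action logic: equational theories of action algebras. \emph{J. Logic Comput.}, 17(1):199--217, 2007.
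\bibitem{GJKO} N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.
\bibitem{Greibach} S.~Greibach. A new normal-form theorem for context-free phrase structure grammars. \emph{J. ACM}, 12(1):42--52, 1965.
\bibitem{KozenKA} D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. \emph{Inform. Comput.}, 110(2):366--390, 1994.
\bibitem{KozenAct} D.~Kozen. On action algebras. In \emph{Logic and Information Flow}, pages 78--88. MIT Press, 1994.
\bibitem{KuzOne} S.~Kuznetsov. Lambek grammars with one division and one primitive type. \emph{Logic J. IGPL}, 20(1), 2012.
\bibitem{KuzLong} S.~Kuznetsov. The `long rule' in the Lambek calculus with iteration: undecidability without meets and joins. In \emph{Advances in Modal Logic}, vol.~13, 2020.
\bibitem{KuzACT} S.~Kuznetsov. Action logic is undecidable. \emph{ACM Trans. Comput. Logic}, 22(2), 2021. arXiv:1912.11273.
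\bibitem{KuzRSL} S.~Kuznetsov. Complexity of the infinitary Lambek calculus with Kleene star. \emph{Rev. Symb. Logic}, 14(4):946--972, 2021.
\bibitem{KuzComm} S.~Kuznetsov. Commutative action logic. \emph{J. Logic Comput.}, 2023. arXiv:2102.11639.
\bibitem{KuzKA} S.~Kuznetsov. On the complexity of reasoning in Kleene algebra with commutativity conditions. In \emph{ICTAC 2023}, LNCS 14446, pages 83--99.
\bibitem{Lafont} Y.~Lafont. The undecidability of second order linear logic without exponentials. \emph{J. Symb. Logic}, 61(2):541--548, 1996.
\bibitem{LMSS} P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar. Decision problems for propositional linear logic. \emph{Ann. Pure Appl. Logic}, 56:239--311, 1992.
\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Nakamura} Y.~Nakamura. Partial derivatives on graphs for Kleene allegories. In \emph{LICS 2017}.
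\bibitem{Palka} E.~Palka. An infinitary sequent system for the equational theory of *-continuous action lattices. \emph{Fundam. Inform.}, 78(2):295--309, 2007.
\bibitem{Pratt} V.~Pratt. Action logic and pure induction. In \emph{JELIA 1990}, LNCS 478, pages 97--120, 1991.
\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
\end{thebibliography}

\appendix
\section*{Appendix. Proof of Lemma~\ref{Lm:onevar}}

Let $n_j=k+2+j$ for $0\le j\le k$. Define
\[
\gamma_j=p\SL(\underbrace{p,\ldots,p}_{n_j})\quad(0\le j\le k),\qquad
\beta_j=p\SL(\gamma_j,\gamma_0),\quad \bar p_j=p\SL\beta_j\quad(1\le j\le k).
\]
Let $v$ be a refuting valuation over a free, or free commutative, monoid $M$. Add new letters $o$, $g_0,\ldots,g_k$, and $b_1,\ldots,b_k$. A word is \emph{dirty} if it contains $o$ or some $b_j$, and \emph{clean} otherwise. Let $h$ be the homomorphism from clean words to subsets of $M$ given by $h(a)=\{a\}$ for old letters, $h(g_0)=\{1\}$, and $h(g_j)=v(p_j)$ for $j\ge1$.

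An \emph{error} is a word with two occurrences of $b$-letters, or with a $b$-letter and an $o$, or with at least $2k+3$ occurrences of $o$. Define a new valuation by $v'(p)=V$, where $V$ consists of
\begin{enumerate}\itemsep=0pt
\item[(i)] the words $o$ and $g_jo^{n_j}$ for $0\le j\le k$;
\item[(ii)] the words $u_1b_ju_2$ with $u_1,u_2$ clean and $h(u_2u_1)\subseteq v(p_j)$;
\item[(iii)] all errors.
\end{enumerate}
For $X\subseteq M$, let $\widehat X$ consist of all dirty words and the clean words $u$ with $h(u)\subseteq X$.

\smallskip
\emph{Step 1: $g_j$ is the only clean word in $v'(\gamma_j)$.}
Consider $g_jy_1\ldots y_{n_j}$ with all $y_i\in V$. Each $y_i$ is dirty and $n_j\ge2$, so this word is an error if some $y_i$ has a $b$-letter. If all $y_i$ equal $o$, it is of type (i). Otherwise it has at least $(k+2)+(n_j-1)\ge2k+3$ occurrences of $o$. So $g_j\in v'(\gamma_j)$. Conversely, let $u\in v'(\gamma_j)$ be clean. Then $uo^{n_j}\in V$ is of type (i), since $n_j<2k+3$. Hence $u=g_j$.

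\smallskip
\emph{Step 2: $b_j\in v'(\beta_j)$, and every word in $v'(\beta_j)$ is an error or has the form $u_1b_iu_2$, with $u_1,u_2$ clean and $h(u_2)\,v(p_j)\,h(u_1)\subseteq v(p_i)$.}
Let $y\in v'(\gamma_j)$ and $y'\in v'(\gamma_0)$. By Step~1, the word $b_jyy'$ is an error or equals $b_jg_jg_0$, which is of type (ii). Conversely, if $u\in v'(\beta_j)$, then $ug_jg_0\in V$. This word is not of type (i), and types (ii) and (iii) give the two stated possibilities.

\smallskip
\emph{Step 3: $v'(\bar p_j)=\widehat{v(p_j)}$.}
Let $y\in v'(\beta_j)$. By Step~2, if $u$ is dirty, then $uy$ is an error. If $u$ is clean and $h(u)\subseteq v(p_j)$, then $uy$ is an error or is of type (ii). Conversely, if $u\in v'(\bar p_j)$ is clean, then $ub_j\in V$, so $h(u)\subseteq v(p_j)$.

\smallskip
\emph{Step 4.} Write $\bar\varphi$ for the result of the substitution in $\varphi$. We show by induction that, for plain $\varphi$,
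\[
v'(\bar\varphi)=\widehat{v(\varphi)}\qquad\text{and}\qquad v(\varphi^*)\subseteq v'(\bar\varphi^*)\subseteq\widehat{v(\varphi^*)}.
\]
The base of the induction is Step~3. The inclusions follow from the equality, because $X\subseteq\widehat X$ and $\widehat X\widehat Y\subseteq\widehat{XY}$. For divisions it suffices to note that $X\subseteq Z\subseteq\widehat X$ implies
\[\widehat Y\SL Z=\widehat{Y\SL X},\]
and symmetrically for $\BS$. The inclusion $\supseteq$ holds because $\widehat{Y\SL X}\,\widehat X\subseteq\widehat Y$. For $\subseteq$, if $u$ is clean and $uX\subseteq\widehat Y$, then $h(u)X\subseteq Y$.

\smallskip
Finally, let $u\in M$ belong to the value of the antecedent under $v$, but not to that of the succedent. By Step~4 and $\widehat X\cap M=X$, the same word refutes the substituted sequent under $v'$.\qed

\end{document}
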